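# A Short Proof of Order-Optimality for Centralized and Decentralized Cache-Aided Interference Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the cache-aided interference network of Piovano, Joudeh and Clerckx, in which the transmitters know the state of only one of two parallel subchannels. Those authors determined its one-shot linear degrees-of-freedom (DoF) within a factor of $2$ using centralized placement, and within a factor of $3$ using decentralized placement at the receivers. We give a short, self-contained proof of both theorems, including achievability. The upper bound comes from one double count, and the decentralized gap from two pointwise bounds on the number of receivers served at once. No optimization problem, case analysis over cache sizes or polynomial inequality is needed. The same proof improves the factors to $4/3$ and $8/3$.

## I. Introduction

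Caches remove interference in two ways. Transmitters that share a packet can null it at some receivers, and a receiver that stores a packet can subtract it. The receiver-side gain was discovered by Maddah-Ali and Niesen for a shared link, first with coordinated placement [1] and then with independent random placement [2]. Shariatpanahi, Motahari and Khalaj [3] and Naderializadeh, Maddah-Ali and Avestimehr [4] showed that the two gains add. The scheme of [4] is within a factor of $2$ of the best one-shot linear scheme with uncoded placement.

Piovano, Joudeh and Clerckx [5] extended this guarantee to networks with channel state information at the transmitters (CSIT) on only part of the band. They also proved a factor of $3$ for uncoordinated receivers, which is the hardest part of their paper. Our purpose is to simplify the proofs of these two results.

### A. The Considered Cache-Aided Wireless Network

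There are $K_{\rm T}$ transmitters and $K_{\rm R}$ receivers, each with one antenna. A transmitter stores a fraction $\mu_{\rm T}$ of a library, and a receiver stores a fraction $\mu_{\rm R}$. The P-subchannel has perfect CSIT and occupies a fraction $\alpha$ of the band. The N-subchannel has no CSIT and occupies the remaining fraction $\bar\alpha=1-\alpha$. Throughout, we abbreviate
$$K=K_{\rm R},\qquad \mu=\mu_{\rm R},\qquad t=K_{\rm T}\mu_{\rm T}.$$

### B. Main Results and Contributions

We treat both subchannels at once through a parameter $\tau$, equal to $t$ on the P-subchannel and to $1$ on the N-subchannel. With $L\sim\mathrm{Binomial}(K-1,\mu)$, define
$$
\begin{aligned}
C(\tau)&=\min\{\tau+K\mu,\,K\},\\
D(\tau)&=\Big(\mathbb E\,\frac1{\min\{\tau+L,\,K\}}\Big)^{-1},\\
U(\tau)&=\min\Big\{\frac{\tau}{1-\mu}+K\mu,\,K\Big\}.
\end{aligned}\tag{1}
$$
For a single subchannel, these are the centralized DoF, the decentralized DoF and our upper bound. Both gap results follow from the chain
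$$U(\tau)\le\tfrac43\,C(\tau)\le\tfrac83\,D(\tau).$$

*1) Centralized Setting:* The converse in [5] formulates an integer program, relaxes it, decouples the subchannels and optimizes the split of packets between them, using two lemmas of [4] along the way. We instead count the sum of the squared block sizes in two ways. The split disappears when the resulting inequalities for the two subchannels are added.

*2) Decentralized Setting:* In [5], the gap on the N-subchannel is bounded by cases, and the gap on the P-subchannel is then shown to be no larger. The second step requires the quasiconcavity of a polynomial and a binomial inequality due to Pinelis [5, Lemmas 2 and 3]. We avoid comparing the gaps. The quantity $\min\{\tau+L,K\}$ is always at least $\min\{\tau,K\}$ and at least $1+L$. So $D(\tau)$ is at least each of the two caching gains, and hence at least half their sum.

*3) Related Works:* The schemes are those of [1], [2], [4], [5]. In particular, the cyclic schedule in Lemma 2 comes from [4]. The necessity part of Lemma 1 and the averaging over demands appear in [4], [5]. The bound $D(1)\ge\max\{1,K\mu\}$ is used in [5] for the N-subchannel. For $\tau=1$, Yan, Tang and Chen [6] proved the sharper comparison $C(1)\le\frac32D(1)$.

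The closest precedent for our double count is the bound of Yang, Wan, Cheng and Caire on placement delivery arrays for one multi-antenna transmitter [7, Th. 2]; see also [8] for one antenna. There, every packet is available at the same number of antennas. We run the count when this number varies between packets and only its average is constrained. A gap of $3/2$ for a related cloud-aided model is given in [9].

Lampiris, Bazco-Nogueras and Elia [10] proved that the additive DoF is exactly optimal for one multi-antenna transmitter. They also state exact optimality for cache-aided transmitters, including the centralized scheme of [5]. That statement would imply the centralized gap, but it does not hold over all the placements allowed in [5], as Appendix B shows. None of the results above is assumed in our proofs.

## II. Problem Setting

We use the model of [5] and write $[K]=\{1,\dots,K\}$. In one channel use, receiver $j$ observes
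$$Y_j^{(\rm p)}=\sqrt{P^{\alpha}}\,\mathbf h_j^{(\rm p)}\mathbf x^{(\rm p)}+Z_j^{(\rm p)},\qquad Y_j^{(\rm n)}=\sqrt{P^{\bar\alpha}}\,\mathbf h_j^{(\rm n)}\mathbf x^{(\rm n)}+Z_j^{(\rm n)}.$$
The inputs lie in $\mathbb C^{K_{\rm T}}$ and have at most unit power per entry, the noise is standard complex Gaussian, and $P\to\infty$. The fading is stationary, ergodic and continuously distributed, meaning that each channel matrix has a density. Receivers know the channels. Transmitters know the rows $\mathbf h_j^{(\rm p)}$, and their inputs are independent of the rows $\mathbf h_j^{(\rm n)}$.

The library has $N$ files of $F$ packets each. As in [5], $t$ is a positive integer, and $K\mu$ is required to be an integer only in the centralized setting. We take $0\le\mu<1$, since nothing has to be sent when $\mu=1$.

### A. Placement Phase

Before the demands are known, each transmitter stores $\mu_{\rm T}NF$ whole, uncoded packets and each receiver stores $\mu NF$. Let $\mathcal T_w$ and $\mathcal R_w$ be the sets of transmitters and receivers that store packet $w$. Then
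$$\sum_w|\mathcal T_w|=tNF,\qquad\sum_w|\mathcal R_w|=K\mu NF.\tag{2}$$
In the decentralized setting, the receivers fill their caches without coordination. The transmitters may always coordinate.

### B. Delivery Phase

Receiver $j$ asks for file $d_j$. A *request* is a pair $(j,w)$ such that $w$ belongs to file $d_j$ and $j\notin\mathcal R_w$. Let $\mathcal D(\mathbf d)$ be the set of requests.

Each request is a separate message, so a packet missing at two receivers that want it counts twice. This is how the achievability proofs of [5] count packets. The convention plays no role for distinct demands. When $N\ge K$, which the converse in [5] requires, our converse uses distinct demands only.

A fraction $q$ of each requested packet travels over the P-subchannel and the fraction $\bar q=1-q$ over the N-subchannel, where $q$ does not depend on $\mathbf d$. Each part is encoded with its own Gaussian code, and the subchannels operate separately.

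On either subchannel, a *block* serves a set of requests of distinct receivers. In each channel use, the current code symbol of $(j,w)$ is multiplied by a beamforming vector supported on $\mathcal T_w$, and the products are added. Receivers subtract the contributions of the packets they store. The block is *feasible* if, for some choice of beamformers, each served receiver is almost surely left with only noise and a nonzero multiple of its own symbol.

### C. Delivery Time and DoF

A P-block lasts $q/\alpha$ time-slots and an N-block lasts $\bar q/\bar\alpha$. With $H^{(\rm p)}$ and $H^{(\rm n)}$ blocks of the two kinds, the delivery time is therefore the least $H$ satisfying
$$\alpha H\ge qH^{(\rm p)},\qquad\bar\alpha H\ge\bar qH^{(\rm n)}.\tag{3}$$
A placement and a ratio $q$ attain DoF $\delta$ if every $\mathbf d$ has a delivery with $|\mathcal D(\mathbf d)|\ge\delta H$. The supremum of these values of $\delta$ is $\mathsf{DoF}^*_{\rm L}$. As in [5], $F$ may be arbitrarily large. A value is *achievable* if it is approached as $F\to\infty$, with probability tending to one when the placement is random.

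## III. Main Results

The following are Theorems 1 and 2 of [5], with $3/4$ in place of $1/2$ and $3/8$ in place of $1/3$.

### A. Centralized Setting

**Theorem 1.** *With centralized placement, the one-shot linear DoF*
$$\mathsf{DoF}_{\rm L,C}=\alpha\min\{t+K\mu,K\}+\bar\alpha\min\{1+K\mu,K\}$$
*is achievable, and $\mathsf{DoF}_{\rm L,C}\ge\frac34\,\mathsf{DoF}^*_{\rm L}$.*

The proof is in Section IV. In the notation of (1), $\mathsf{DoF}_{\rm L,C}=\alpha C(t)+\bar\alpha C(1)$.

### B. Decentralized Setting

**Theorem 2.** *With decentralized placement at the receivers, the one-shot linear DoF*
$$\mathsf{DoF}_{\rm L,D}=\alpha\Bigg(\sum_{l=0}^{K-1}\frac{\binom{K-1}{l}\mu^l(1-\mu)^{K-1-l}}{\min\{t+l,K\}}\Bigg)^{-1}+\bar\alpha\,\frac{K\mu}{1-(1-\mu)^K}$$
*is achievable, and $\mathsf{DoF}_{\rm L,D}\ge\frac38\,\mathsf{DoF}^*_{\rm L}$. At $\mu=0$ the last fraction is read as $1$.*

The proof is in Section V. From $\frac K{l+1}\binom{K-1}l=\binom K{l+1}$ and the binomial theorem,
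$$\frac{K\mu}{D(1)}=\sum_{l=0}^{K-1}\binom K{l+1}\mu^{l+1}(1-\mu)^{K-1-l}=1-(1-\mu)^K.\tag{4}$$
Thus $\mathsf{DoF}_{\rm L,D}=\alpha D(t)+\bar\alpha D(1)$.

## IV. Centralized Setting: Proof of Theorem 1

The channel enters the proofs only through the following criterion. Put $a_w=|\mathcal T_w|$ on the P-subchannel and $a_w=\min\{|\mathcal T_w|,1\}$ on the N-subchannel.

**Lemma 1.** *A block serving the set of receivers $\mathcal S$ is feasible if and only if $|\mathcal S\setminus\mathcal R_w|\le a_w$ for each of its requests $(j,w)$.*

*Proof.* The beamformers of different requests can be chosen separately, and then scaled to meet the power constraint. The beamformer $\mathbf v\in\mathbb C^{\mathcal T_w}$ of $(j,w)$ must satisfy $\mathbf h_j\mathbf v\ne0$, and $\mathbf h_k\mathbf v=0$ for every $k$ in $\mathcal Z=\mathcal S\setminus(\mathcal R_w\cup\{j\})$.

On the P-subchannel, such a vector exists exactly when $\mathbf h_j$ lies outside the span of $\{\mathbf h_k:k\in\mathcal Z\}$, all rows being restricted to $\mathcal T_w$. Almost surely every minor of the channel matrix is nonzero, so this happens exactly when $|\mathcal Z|<|\mathcal T_w|$.

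On the N-subchannel, a nonzero $\mathbf v$ chosen independently of the channel almost surely has $\mathbf h_k\mathbf v\ne0$ for all $k$. The condition is then that $\mathcal Z$ is empty and $\mathcal T_w$ is not. In both cases the condition reads $|\mathcal Z|+1\le a_w$. ∎

### A. Achievability of Theorem 1

*1) Placement Phase:* Divide each file equally among the $t$-subsets of transmitters, and store each part at the members of its subset. Separately, divide each file equally among the $K\mu$-subsets of receivers and store it in the same way. The cache constraints hold, and $a_w=\tau$ for every $w$.

*2) Delivery Phase:* Call $(j,\mathcal R_w)$ the *type* of the request $(j,w)$ and $|\mathcal R_w|$ its *level*. There are $K\binom{K-1}l$ types of level $l$, for $0\le l\le K-1$.

**Lemma 2.** *Consider a set of requests of level $l$, all with $a_w=\tau\ge1$, containing at most $x$ requests of each type. It can be served in at most*
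$$\frac{K\binom{K-1}l\,x}{\min\{\tau+l,K\}}+K!$$
*feasible blocks.*

*Proof.* Let $s=\min\{\tau+l,K\}$, so that $s>l$. For each ordered tuple $(j_1,\dots,j_s)$ of distinct receivers, form a block with one place for each of the types
$$\big(j_i,\{j_{i+1},\dots,j_{i+l}\}\big),\qquad i\in[s],$$
where indices are taken modulo $s$. This block is feasible by Lemma 1, since $s-l\le\tau$.

Call these $b\le K!$ blocks a round. A round is invariant under relabeling the receivers, so it offers every type the same number of places, namely $c=bs\big/\big(K\binom{K-1}l\big)$. Run $\lceil x/c\rceil$ rounds, leaving spare places empty. This serves all the requests in at most $bx/c+b$ blocks. ∎

*3) Achievable One-Shot Linear DoF:* Every demand vector gives $Q=KF(1-\mu)$ requests. All have level $K\mu$, and they are divided equally among the types of that level. By Lemma 2, $Q/C(t)+O(1)$ P-blocks and $Q/C(1)+O(1)$ N-blocks suffice. By (3), the choice
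$$q=\frac{\alpha C(t)}{\alpha C(t)+\bar\alpha C(1)}\qquad\text{gives}\qquad H\le\frac{Q}{\alpha C(t)+\bar\alpha C(1)}+o(F).\tag{5}$$
Hence $\mathsf{DoF}_{\rm L,C}$ is achievable.

### B. Converse of Theorem 1

The next bound is proved in Appendix A. It does not require $K\mu$ to be an integer, and neither does the rest of this subsection.

**Lemma 3.** $\mathsf{DoF}^*_{\rm L}\le\alpha U(t)+\bar\alpha U(1)$.

By (1), we have $(1-\mu)U(\tau)\le\tau+K\mu(1-\mu)$ and $\mu^2U(\tau)\le K\mu^2$. Adding these and using $1-\mu+\mu^2\ge\frac34$ gives
$$\tfrac34\,U(\tau)\le\tau+K\mu.$$
Since also $U(\tau)\le K$, we get $U(\tau)\le\frac43C(\tau)$. Lemma 3 now yields
$$\mathsf{DoF}^*_{\rm L}\le\tfrac43\big(\alpha C(t)+\bar\alpha C(1)\big),\tag{6}$$
which proves Theorem 1. ∎

## V. Decentralized Setting: Proof of Theorem 2

### A. Achievability of Theorem 2

*1) Placement Phase:* The transmitter caches are filled as in Section IV. Each receiver independently stores a uniformly random set of $\mu F$ packets from each file.

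Fix a file and a set $\mathcal R$ of $l$ receivers. A packet $w$ of that file has $\mathcal R_w=\mathcal R$ with probability $p_l=\mu^l(1-\mu)^{K-l}$. Two given distinct packets both have this property with probability
$$\Big(\mu\,\frac{\mu F-1}{F-1}\Big)^l\Big((1-\mu)\frac{(1-\mu)F-1}{F-1}\Big)^{K-l}\le p_l^2.$$
The number of such packets therefore has mean $p_lF$ and variance at most $F$. By Chebyshev's inequality, with probability tending to one, all $N2^K$ of these numbers are within $F^{2/3}$ of their means.

*2) Delivery Phase:* On this event, for every demand vector, each type of level $l$ has $p_lF+o(F)$ requests. We serve the levels one after another using Lemma 2.

*3) Achievable One-Shot Linear DoF:* There are again $Q=KF(1-\mu)$ requests. The number of blocks on a subchannel is at most
$$\sum_{l=0}^{K-1}\frac{K\binom{K-1}l\,p_lF}{\min\{\tau+l,K\}}+o(F)=\frac Q{D(\tau)}+o(F).$$
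Choosing $q$ as in (5), with $D$ in place of $C$, achieves $\alpha D(t)+\bar\alpha D(1)=\mathsf{DoF}_{\rm L,D}$.

### B. Converse of Theorem 2

Since $L\ge0$, definition (1) gives $D(\tau)\ge\min\{\tau,K\}$. Since $\tau\ge1$, it also gives $D(\tau)\ge D(1)$, and $D(1)\ge K\mu$ by (4). Therefore
$$C(\tau)\le\min\{\tau,K\}+K\mu\le2D(\tau).\tag{7}$$
Substituting (7) into (6) gives $\mathsf{DoF}^*_{\rm L}\le\frac83\mathsf{DoF}_{\rm L,D}$, which proves Theorem 2. ∎

*Remark.* This shortcut does not depend on our sharper upper bound. The bound of [5] has $V=\min\{(\tau+K\mu)/(1-\mu),K\}$ in place of $U(\tau)$. It satisfies $V\le K$ and $V=(1-\mu)V+\mu V\le\tau+2K\mu$. Hence $V\le\min\{\tau,K\}+2K\mu\le3D(\tau)$, which is the original factor of $3$.

## VI. Conclusions

The two theorems of [5] follow from a feasibility criterion, a symmetric schedule, a double count and inequality (7). The resulting factors are $4/3$ for centralized placement and $8/3$ for decentralized placement. We do not claim that either is sharp. Appendix B shows that the first cannot be lowered to $1$, so an exact characterization will have to account for placements that replicate packets unevenly.

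## Appendix A: Proof of Lemma 3

Fix a placement and a ratio $q$ that attain DoF $\delta>0$. Consider the $N$ demand vectors
$$d_j\equiv j+k\pmod N,\qquad k\in[N],$$
whose entries are distinct when $N\ge K$. For each, choose a delivery with $|\mathcal D(\mathbf d)|\ge\delta H$, and let $H_\Sigma$ be the sum of the $N$ delivery times.

Each receiver asks for each file once, so each pair $(j,w)$ with $j\notin\mathcal R_w$ occurs as a request exactly once. Writing $r_w=|\mathcal R_w|$, the total number of requests is
$$n=\sum_w(K-r_w)=KNF(1-\mu),\qquad\text{and}\qquad n\ge\delta H_\Sigma.\tag{8}$$

Fix a subchannel that carries a positive fraction of each packet, and pool its blocks from all $N$ deliveries. Deleting a request from a block preserves feasibility, so we may assume that each request is served once. The block sizes $s_1,\dots,s_m$ then sum to $n$.

Charge each request the size of its block. The total charge is $\sum_i s_i^2$. On the other hand, packet $w$ occurs in $K-r_w$ requests, and by Lemma 1 each of them is charged at most $a_w+r_w$. Hence
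$$
\begin{aligned}
\frac{n^2}m\le\sum_{i=1}^m s_i^2&\le\sum_w(K-r_w)(a_w+r_w)\\
&\le K\sum_wa_w+\sum_wr_w(K-r_w)\\
&\le K\tau NF+NF\cdot K\mu\,(K-K\mu)\\
&=n\Big(\frac\tau{1-\mu}+K\mu\Big).
\end{aligned}
$$
The first inequality is Cauchy–Schwarz. The last uses $\sum_wa_w\le\tau NF$, which follows from (2) on the P-subchannel and from $a_w\le1$ on the N-subchannel. It also uses the concavity of $r(K-r)$ and the fact that the $r_w$ have mean $K\mu$.

No block serves more than $K$ requests, so also $n\le Km$. Thus $n\le U(\tau)\,m$. Combining this with (3), summed over the $N$ deliveries, we obtain
$$qn\le\alpha\,U(t)\,H_\Sigma,\qquad\bar qn\le\bar\alpha\,U(1)\,H_\Sigma.$$
For an unused subchannel the corresponding inequality is trivial. Adding the two gives
$$n\le\big(\alpha U(t)+\bar\alpha U(1)\big)H_\Sigma.$$
In particular $H_\Sigma>0$, and (8) yields $\delta\le\alpha U(t)+\bar\alpha U(1)$. ∎

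## Appendix B: The Centralized Scheme Is Not Always Optimal

This example is not used in the proofs. Let $K_{\rm T}=K=7$, $\mu_{\rm T}=4/7$, $\mu=2/7$ and $\alpha=1$, so that $\mathsf{DoF}_{\rm L,C}=6$.

Store the first half of each file at all seven transmitters and at no receiver. Store each packet of the second half at one transmitter and four receivers, evenly over all choices. Each transmitter holds a fraction $\frac12+\frac1{14}=\frac47$ of the library, and each receiver holds $\frac12\cdot\frac47=\frac27$, as required.

For any demands, the first halves give $7F/2$ requests. Lemma 2 with $(\tau,l)=(7,0)$ serves them in $F/2+O(1)$ blocks. The second halves give $3F/2$ requests, and Lemma 2 with $(\tau,l)=(1,4)$ serves them in $3F/10+O(1)$ blocks. Therefore
$$\mathsf{DoF}^*_{\rm L}\ge\frac{5}{1/2+3/10}=\frac{25}4>6.$$
The example relies on uneven replication at the transmitters, so it does not affect the single-transmitter theorem of [10].
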